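\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\VS}{\mathsf{VS}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\UTB}{\mathsf{UTB}^{-}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\tup}{\mathsf{tup}}
\newcommand{\halt}{\mathsf{halt}}
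\newcommand{\prov}{\mathsf{prov}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\res}{{\upharpoonright}}

\title[On a Question of Visser's]{On a Question of Visser's\\ about Finite Theories of Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Albert Visser. We show that every finitely axiomatized
extension of elementary arithmetic that proves the Tarski biconditionals for arithmetical
sentences defines a satisfaction predicate that is compositional on each arithmetical formula.
The same holds for all recursively enumerable theories of bounded quantifier complexity, over any
base language with a minimum of coding. We also prove a converse to the theorem of Kleene, Craig and Vaught:
every finitely axiomatized extension of $\PA$ or $\ZF$ with additional predicates defines such a satisfaction
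predicate for the original language.

The first result fails when the axioms of $\PA$ are given for free. We construct a sentence that,
over $\PA$, implies the Tarski biconditionals but does not define satisfaction.
\end{abstract}

\maketitle

\section{Visser's Question}
\noindent
The Tarski biconditionals $T(\gn A)\iff A$, for arithmetical sentences $A$, follow from finitely many
compositional axioms. Can one obtain them from finitely many axioms without compositionality?
Albert Visser raised this issue in 2019 and connected it with Davidson's views on truth
\cite[Conjecture~6.5 and Remark~6.6]{Vis19}. Gruza and {\L}e{\l}yk \cite{GL23} give his question the following form.
\begin{quote}
Call a sentence $\alpha$, in an expansion of the language of arithmetic, a \emph{definition of truth} if it
implies elementary arithmetic $\EA$ and, for some formula $\theta$, all biconditionals $\theta(\gn A)\iff A$.
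Is there a definition of truth that does not define a predicate satisfying the theory $\UTB$ of the
uniform biconditionals $\forall x\,(T(\gn{A(\dot x)})\iff A(x))$?
\end{quote}

\noindent
The uniform biconditionals represent compositionality here, since, up to definability, they amount to
Tarski's clauses for formulas of standard complexity. Gruza and {\L}e{\l}yk name the question as the starting point of their work,
and they leave it open.

We show that the answer is \emph{no}. Our proof needs only that the base language can code finite sets
and that the theory is recursively enumerable and \emph{restricted}, that is, axiomatizable with a bounded number of
quantifier alternations. See Section~\ref{sec:main}.

One can also ask the question over a base theory $U$, and require only that finitely many axioms be added to $U$.
Our theorem covers this version when $U$ is recursively enumerable and restricted. For $U=\PA$ the answer changes to \emph{yes}, even
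if we allow induction for the new symbols. See Section~\ref{sec:pa}.

Kleene \cite{Kle52} and Craig {\&} Vaught \cite{CV58} showed how to axiomatize theories like $\PA$ and $\ZF$
finitely with additional predicates. The usual proof adds a satisfaction predicate. In Section~\ref{sec:sep} we show that
this cannot be avoided: every restricted extension of $\PA$ or $\ZF$ defines one. By Tarski's theorem, this
contains Rabin's theorem \cite{Rab61} that $\PA$ has no consistent restricted extension in its own language.
Appendix~\ref{sec:rfn} has a similar result for the local reflection scheme.

The closest earlier results are these. Pakhomov {\&} Visser \cite{PV17} proved that a recursively enumerable theory that is
not finitely axiomatizable has no weakest finite extension, once a new binary predicate is available. Visser \cite{Vis19} adapted
their argument to show that there is no weakest definition of truth. Gruza {\&} {\L}e{\l}yk \cite{GL23} embedded every countable
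distributive lattice in the definitions of truth. {\L}e{\l}yk {\&} Wcis{\l}o \cite{LW23} proved that the sentential biconditionals by themselves
do not define satisfaction over any consistent sequential base. They also characterized the recursively enumerable sequential theories that do define it
as those that uniformly impose elementarity.

Both of our answers rest on the fixed point of \cite{PV17}. There, a scheme is cut off at the witness of a
$\Sigma^0_1$-sentence that speaks about the resulting theory. If the sentence is true, the scheme is harmless, and if it is false, the scheme
has its full effect. In Section~\ref{sec:pa} we argue, as Pakhomov and Visser do, that the sentence must be false. In Section~\ref{sec:main}
we arrange that it must be \emph{true}, and its witness is the proof we are looking for.

\section{Preliminaries}
Signatures are finite and relational, and identity is a logical symbol. The functions of arithmetic are
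replaced by their graphs. The primitive logical operations are $\neg$, $\wedge$ and $\exists$.
We consider a base signature $\Sigma$ and a signature $\Sigma^+\supseteq\Sigma$. The letters $A,B,C,D$ range over $\Sigma$-formulas,
and lower case Greek letters over $\Sigma^+$-formulas.

\subsection{Theories}
The $\exists_0$-formulas are the quantifier-free ones. An $\exists_{n+1}$-formula has the form $\exists\vec v\,\neg\,\phi$, where $\phi$ is
$\exists_n$ and $\vec v$ may be empty. A $\forall_n$-formula is the negation of an $\exists_n$-formula. Except when we code formulas, we take these classes
modulo logical equivalence. A theory is \emph{restricted} if, for some $n$, it can be axiomatized by $\exists_n$-sentences.

\medskip\noindent
Vaught's set theory $\VS$ has, for each $k\geq 0$, the axiom
\[\forall y_0\dots\forall y_{k-1}\,\exists s\,\forall x\,(x\in s\iff\bigvee_{i<k}x=y_i).\]
Extensionality is not assumed. We write $\pair(z,x,y)$ for `$z$ is a Kuratowski pair of $x$ and $y$'.
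Any two objects have a pair, and a pair determines its components. By iterating $\pair$ we get formulas $\tup(z,\vec v\,)$ that code longer tuples.

The arithmetic $\mathsf R$ of \cite{TMR53} represents all recursive relations and functions and decides all $\Delta_0$-sentences. It proves
$x\leq\underline k\iff\bigvee_{i\leq k}x=\underline i$ and $x\leq\underline k\vee\underline k\leq x$.

A $\Sigma^+$-theory $V$ is \emph{Vaught over $\Sigma$} if it proves $\VS$ for some $\Sigma$-formula in the role of $x\in y$.
In that case we fix such a formula, together with a one-dimensional, parameter-free interpretation $N$ of $\mathsf R$ in $V$ given by
$\Sigma$-formulas. There always is such an $N$, since $\VS$ interprets $\mathsf R$; see \cite[Section~2]{Vis19}. For extensions of $\EA$, we take Ackermann's membership
and the identical interpretation. We write $\Base$ for the restricted sub-theory $\VS+\mathsf R^N$ of $V$.

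A number may have many representatives, since $N$ need not preserve identity. Let $\num_k(x)$ say that $x$ is reached from
zero by $k$ successor steps. We read $\phi(\underline k)$ as $\exists x\,(\num_k(x)\wedge\phi(x))$, and we omit the underlining for G\"odel numbers.
The $\num_k$ all lie in one class $\exists_n$. So, for fixed $\phi$, the complexity of $\phi(\underline k)$ is bounded independently of $k$.

\medskip\noindent
Given a formula $\delta(s)$, the scheme $\Sep(\delta)$ consists of the sentences
\[\forall s\,\bigl(\delta(s)\to\exists c\,\forall x\in s\,(x\in c\iff A(x))\bigr),\]
where $A$ is a $\Sigma$-formula with only $x$ free. We say that $\delta$ is \emph{ample} in a model $\mathcal M$ if any finitely many
elements of $\mathcal M$ are members of some $s$ that satisfies $\delta$.

\subsection{Truth and Satisfaction}
We assume that $\gn A$ is positive and bounds the codes of the subformulas of $A$ and the indices of its variables.
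We write $f[i]=y$ if some member of $f$ is a pair of a representative of the number $i$ and $y$.
An \emph{$a$-assignment} is an $f$ such that, for each $i\leq a$, there is exactly one $y$ with $f[i]=y$.
In a model of $\Base$, for standard $k$, every $k$-assignment determines a $(k+1)$-tuple, and every $(k+1)$-tuple arises in this way.

Let $\sigma(b,f)$ be a formula, possibly with parameters. The formula $\comp_\sigma(a)$ says that $\sigma$ obeys Tarski's clauses for all subformulas of the
$\Sigma$-formula $a$ and all $a$-assignments. The clauses are imposed on all representatives of the codes involved, and the quantifier clause
refers to $a$-assignments. External induction on subformulas gives the following.

\begin{fact}\label{fact:comp}
In a model of $\Base$, we have $\comp_\sigma(\gn A)$ iff, for every subformula $B$ of $A$, every representative $b$ of $\gn B$ and every
$\gn A$-assignment $f$, the formula $\sigma(b,f)$ holds precisely when $f$ satisfies $B$.
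\end{fact}

\noindent
Let $V$ be Vaught over $\Sigma$. In the next two definitions no parameters are allowed.
\begin{itemize}
\item $V$ \emph{defines truth} if, for some $\theta$, we have $V\vdash\theta(\gn A)\iff A$ for all $\Sigma$-sentences $A$.
\item $V$ \emph{defines satisfaction} if, for some $\sigma$, we have $V\vdash\comp_\sigma(\gn A)$ for all $\Sigma$-formulas $A$.
\end{itemize}
Given such a $\sigma$, let $\sigma^\circ(a,y)$ say that $\sigma(a,f)$ holds for some $a$-assignment $f$ with $f[0]=y$. Then, for all $A(v_0)$,
\begin{equation}\label{eq:usb}
V\vdash\forall y\,(\sigma^\circ(\gn A,y)\iff A(y)).
\end{equation}
In particular, $V$ defines truth. For extensions of $\EA$, the scheme \eqref{eq:usb} and $\UTB$ are mutually definable; see \cite[Section~2.3]{LW23}.

\section{Separation}\label{sec:sep}
The aim of this section is the following theorem.

\begin{theorem}\label{thm:sep}
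Suppose $V$ is restricted and Vaught over $\Sigma$, and $V\vdash\Sep(\top)$. Then $V$ defines satisfaction.
\end{theorem}

\noindent
Separation is assumed for $\Sigma$-formulas only, and $V$ need not be recursively enumerable.
We prove the theorem from two lemmas, which we will use again in Section~\ref{sec:main}.

The first says that separation can have a reason of bounded complexity only if the quantifier hierarchy collapses.
It is an analogue of the theorem of Kraj\'{\i}\v{c}ek, Pudl\'ak and Takeuti \cite{KPT91}, sharpened by Buss \cite{Bus95} and Zambella \cite{Zam96},
that finite axiomatizability of bounded arithmetic collapses the polynomial hierarchy.

\begin{lemma}\label{lem:collapse}
Let $n\geq1$ be such that $x\in y$, $x\notin y$, $\pair$ and $\delta$ are $\exists_n$. Let $\mathcal M$ be a $\Sigma^+$-model of $\VS$ in which $\delta$ is ample.
Suppose $\Sep(\delta)$ follows from the $\forall_{n+1}$-sentences true in $\mathcal M$.
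Then every $\Sigma$-formula is equivalent in $\mathcal M$ to an $\exists_n$-formula of $\Sigma^+$ with parameters.
\end{lemma}

\begin{proof}
We add constants for the elements of $\mathcal M$. Let $W$ be the set of all $\forall_{n+1}$-sentences of the new language that are true in $\mathcal M$.
Every model of $W$ contains $\mathcal M$, agrees with it on $\exists_n$-sentences, and satisfies $\Sep(\delta)$.

In this proof, an \emph{extension} of a model of $W$ is a larger model of $W$ in which all $\exists_n$-facts about the old elements remain true.
The union of a chain of extensions is again an extension. So the usual construction of existentially closed models
\cite[Chapter~8]{Hod93} gives every model of $W$ an extension $\mathcal K$ that is \emph{closed}: an $\exists_n$-formula with parameters in $\mathcal K$ that holds in
some extension of $\mathcal K$ holds in $\mathcal K$. Applying compactness to $W$ plus the $\exists_n$-diagram of a closed $\mathcal K$, we get:
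\begin{itemize}
\item[(\dag)] if $\psi$ is $\forall_n$ and $\mathcal K\models\psi(\vec a)$, then there is an $\exists_n$-formula $\eta$ with $\mathcal K\models\eta(\vec a)$ and
$W\vdash\forall\vec v\,(\eta(\vec v\,)\to\psi(\vec v\,))$.
\end{itemize}

\medskip\noindent
Call a $\Sigma$-formula \emph{tame} if it is equivalent over $W$ to an $\exists_n$-formula. Atomic formulas are tame, and tameness is preserved by
$\wedge$ and $\exists$. It remains to treat negation. Suppose $W\vdash A(\vec v\,)\iff\alpha(\vec v\,)$, where $\alpha$ is $\exists_n$ and, without loss of generality, $\vec v$ is non-empty. Put
\[A^\ast(x):=\exists\vec v\,(\tup(x,\vec v\,)\wedge A(\vec v\,)),\]
and define $\alpha^\ast$ from $\alpha$ in the same way. Then $\alpha^\ast$ is $\exists_n$ and equivalent to $A^\ast$ over $W$.

By ampleness and compactness, some elementary extension of $\mathcal M$ contains an $s$ with $\delta(s)$ and $m\in s$ for all $m$ in $\mathcal M$.
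Let $\mathcal K$ be a closed extension of that model. The stated properties of $s$ are $\exists_n$, so they persist. By $\Sep(\delta)$ for $A^\ast$, there is a $c$ with
\[\mathcal K\models\forall x\in s\,(x\in c\iff\alpha^\ast(x)).\]
We apply (\dag) to the $\forall_n$-formula $\forall x\,((x\in s\wedge\alpha^\ast(x))\to x\in c)$ and obtain $\eta(s,c)$. Let
\[\beta^\ast(x):=\exists y\,\exists z\,(\eta(y,z)\wedge x\in y\wedge x\notin z).\]
This formula is $\exists_n$, and $W\vdash\beta^\ast(x)\to\neg\,\alpha^\ast(x)$. Conversely, suppose $\mathcal M\models\neg\,\alpha^\ast(m)$.
Then $\mathcal K\models\neg\,\alpha^\ast(m)$, so $m\in s$ and $m\notin c$. Hence $\beta^\ast(m)$ holds in $\mathcal K$, and therefore in $\mathcal M$.

Thus the $\exists_n$-formula $\beta(\vec v\,):=\exists x\,(\tup(x,\vec v\,)\wedge\beta^\ast(x))$ defines the complement of $\alpha$ in $\mathcal M$.
The sentence $\forall\vec v\,(\beta\iff\neg\,\alpha)$ is $\forall_{n+1}$, so it belongs to $W$. It follows that $\neg A$ is tame.
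\end{proof}

\noindent
The formulas and parameters produced by the lemma depend on the model. The second lemma removes this dependence.
Partial satisfaction predicates are used in a related way in \cite{Vis19} and \cite{LW23}.

\begin{lemma}\label{lem:uniform}
For each $n$, there is a parameter-free $\Sigma^+$-formula $\sigma_n(b,f)$ with the following property. If $\mathcal M\models\Base$ and every
$\Sigma$-formula is equivalent in $\mathcal M$ to an $\exists_n$-formula with parameters, then $\mathcal M\models\comp_{\sigma_n}(\gn A)$ for all $A$.
\end{lemma}

\begin{proof}
Increasing $n$, we may assume that the $\num_k$ and $f[i]=y$ are $\exists_n$.

We first define satisfaction for the $\exists_j$-formulas of $\Sigma^+$. Let $\sat_0(a,g)$ say that there is a set $t$ in which the number $a$ is represented,
such that `is represented in $t$' obeys the atomic and propositional clauses at $g$ for all subformulas of $a$.
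Let $\sat_{j+1}(a,g)$ say that, for some $b\leq a$, the formula $a$ is $\exists\vec v\,\neg\,b$, and $\neg\,\sat_j(b,g')$ holds for some
$a$-assignment $g'$ that agrees with $g$ outside $\vec v$. Since $\VS$ supplies all finite sets, $\sat_j(\gn\phi,g)$ has the intended meaning in every model of $\Base$,
for each standard $\exists_j$-formula $\phi$ and each $\gn\phi$-assignment $g$.

Let $\pi_{e,h}(b,f)$ say that $\sat_n(e,g)$ holds for some $e$-assignment $g$ with $g[0]=b$ and $g[1]=f$ that agrees with $h$ at the other places.
In a model of $\Base$, every binary relation that is $\exists_n$-definable with parameters is of the form $\pi_{e,h}$. We put
\[\sigma_n(b,f):=\exists e\,\exists h\,(\comp_{\pi_{e,h}}(b)\wedge\pi_{e,h}(b,f)).\]

Let $\mathcal M$ be as in the statement, let $b$ represent $\gn B$, and let $f$ be a $\gn B$-assignment. If $\sigma_n(b,f)$, then $f$ satisfies $B$, by Fact~\ref{fact:comp}.
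For the converse, consider the relation
\[\bigvee_{C}\Bigl(\num_{\gn C}(x)\wedge\exists\vec y\,\bigl(\bigwedge_{i\leq\gn B}g[\underline i]=y_i\wedge C(\vec y\,)\bigr)\Bigr)\]
between $x$ and $g$, where $C$ runs through the subformulas of $B$. By our assumption, it is $\exists_n$-definable with parameters, so it is some $\pi_{e,h}$.
Fact~\ref{fact:comp} gives $\comp_{\pi_{e,h}}(b)$. So, if $f$ satisfies $B$, then $\sigma_n(b,f)$.

Finally, an $\gn A$-assignment is a $\gn B$-assignment for each subformula $B$ of $A$. So Fact~\ref{fact:comp} yields $\comp_{\sigma_n}(\gn A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $n\geq1$ such that $\in$, $\notin$, $\pair$ and a set of axioms for $V$ are $\exists_n$. Lemma~\ref{lem:collapse} applies to every model of $V$, with $\delta:=\top$.
By Lemma~\ref{lem:uniform} and the Completeness Theorem, $V\vdash\comp_{\sigma_n}(\gn A)$ for all $A$.
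\end{proof}

\noindent
Both $\PA$ and $\ZF$ prove $\Sep(\top)$. This gives the converse to the Kleene--Craig--Vaught theorem.

\begin{corollary}\label{cor:kcv}
Every restricted extension of $\PA$ or $\ZF$ in a finite signature, and in particular every finitely axiomatized one,
defines satisfaction for the original language.
\end{corollary}

\noindent
Order the extensions of a $\Sigma$-theory $U$ by definability, that is, by direct parameter-free interpretations that fix the symbols of $\Sigma$.
By \cite{PV17}, there is no least element among the finitely axiomatized extensions of $\PA$. Among the restricted extensions there is one.
Let $\Sat(U)$ be $U$ plus all sentences $\comp_{\mathsf S}(\gn A)$, where $\mathsf S$ is a new binary predicate.

\begin{corollary}
Suppose the $\Sigma$-theory $U$ is Vaught over $\Sigma$ and proves $\Sep(\top)$. Then $\Sat(U)$ is a model-conservative restricted extension of $U$, and it
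is definable in every restricted extension of $U$.
\end{corollary}

\begin{proof}
We expand a model of $U$ by interpreting $\mathsf S$ as actual satisfaction for standard formulas. The theory $\Sat(U)$ is axiomatized by $\Base$, the sentences
$\comp_{\mathsf S}(\gn A)$, and the sentences $\forall y\,\mathsf S^\circ(\gn A,y)$ for the axioms $A$ of $U$. So it is restricted. The last claim is Theorem~\ref{thm:sep}.
\end{proof}

\section{The Main Theorem}\label{sec:main}
We now drop the assumption of separation.

\begin{theorem}\label{thm:main}
Suppose $V$ is recursively enumerable, restricted and Vaught over $\Sigma$. If $V$ defines truth, then $V$ defines satisfaction.
\end{theorem}

\noindent
A truth predicate turns every instance of separation into a sentence of bounded complexity. So Section~\ref{sec:sep} takes care of those models of $V$ in which
separation happens to hold. The difficulty is that $V$ may refute separation. We therefore cut the scheme off at the witness of a halting statement.

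Fix a $\Delta_0$-formula $\halt(e,k)$ such that the $e$-th Turing machine halts iff $\halt(e,k)$ is true for some $k$.
Let $D_e(s)$ be the $\Sigma$-formula that says:
\begin{quote}
for no number $k$ with $\halt(\underline e,k)$ is there a $k$-assignment that sends distinct numbers $\leq k$ to distinct members of $s$.
\end{quote}
The $D_e$ differ only in a numeral, so they all lie in one class $\exists_n$.

\begin{lemma}\label{lem:small}
If machine $e$ halts, then $\Base\vdash\Sep(D_e)$. If it does not halt, then $D_e$ is ample in every model of $\Base$.
\end{lemma}

\begin{proof}
We reason in a model of $\Base$. Suppose $\halt(e,k)$ is true. A set with more than $k$ members admits a $k$-assignment of the forbidden kind. So every $s$ in $D_e$ is finite, and $\VS$ provides all its subsets.

Suppose $e$ does not halt. Then a number $k$ of the model with $\halt(\underline e,k)$ differs from all standard numbers, and hence lies above them.
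So every $s$ outside $D_e$ has infinitely many members. Thus all finite sets are in $D_e$.
\end{proof}

\noindent
We isolate the fixed point argument, since we use it again in Appendix~\ref{sec:rfn}.

\begin{lemma}\label{lem:fix}
Suppose $V$ is recursively enumerable, restricted and Vaught over $\Sigma$. Let $(\Gamma_e)_{e\in\omega}$ be a uniformly recursively enumerable
sequence of sets of sentences, all contained in one class $\exists_n$. Suppose:
\begin{enumerate}[i.]
\item $V+\Gamma_e\vdash\Sep(D_e)$, for all $e$;
\item $V\vdash\Gamma_e$, whenever machine $e$ halts.
\end{enumerate}
Then $V$ defines satisfaction.
\end{lemma}

\begin{proof}
We take $n\geq 1$ so large that $\exists_n$ also contains $\in$, $\notin$, $\pair$, all $D_e$, and a set of axioms for $V$. Let $\sigma:=\sigma_n$ be given by Lemma~\ref{lem:uniform}.
We stress that $\sigma$ is chosen before $A$ and $e$.

Consider any $\Sigma$-formula $A$. The Recursion Theorem provides an $e$ such that
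\[\text{machine $e$ halts}\quad\text{iff}\quad V+\Gamma_e\vdash\comp_\sigma(\gn A).\]

Suppose $e$ does not halt. Let $\mathcal M$ be any model of $V+\Gamma_e$. By Lemma~\ref{lem:small}, $D_e$ is ample in $\mathcal M$. By (i), $\Sep(D_e)$
follows from $\exists_n$-sentences true in $\mathcal M$. So Lemmas~\ref{lem:collapse} and~\ref{lem:uniform} give $\mathcal M\models\comp_\sigma(\gn A)$.
By the Completeness Theorem, $V+\Gamma_e\vdash\comp_\sigma(\gn A)$. But then $e$ halts, a contradiction.

So $e$ halts, which means that $V+\Gamma_e\vdash\comp_\sigma(\gn A)$. By (ii), $V\vdash\comp_\sigma(\gn A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ define truth in $V$. Since $D_e$ is a $\Sigma$-formula, the instances of $\Sep(D_e)$ are $\Sigma$-sentences. We put
\[\Gamma_e:=\{\theta(\gn C)\mid C\text{ is an instance of }\Sep(D_e)\}.\]
These sets are uniformly recursively enumerable and of bounded complexity. Over $V$, the set $\Gamma_e$ is equivalent to $\Sep(D_e)$. This gives condition (i) of
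Lemma~\ref{lem:fix} and, by Lemma~\ref{lem:small}, also condition (ii).
\end{proof}

\noindent
The answer to Visser's question is a special case.

\begin{corollary}\label{cor:answer}
Every definition of truth defines $\UTB$. More generally, let $U$ be a recursively enumerable, restricted $\Sigma$-theory that is Vaught over $\Sigma$.
Then, for every sentence $\alpha$ in an expanded language, $U+\alpha$ defines truth iff it defines satisfaction.
\end{corollary}

\begin{remark}
We obtain Tarski's clauses one standard formula at a time. This cannot be improved to the finitely axiomatized theory $\mathsf{CT}^-$ that states them for all formulas at once.
Otherwise $\mathsf{CT}^-$ would be a weakest definition of truth, and there is none \cite{Vis19,GL23}.
\end{remark}

\begin{question}\label{q:re}
Does Theorem~\ref{thm:main} hold for restricted theories that are not recursively enumerable?
\end{question}

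\section{The Case of Finitely Many Axioms over Peano Arithmetic}\label{sec:pa}
We show that restrictedness cannot be omitted from Corollary~\ref{cor:answer}. In this section, $\Sigma$ is the signature of arithmetic, and $\Sigma^+$ adds
two unary predicates $T$ and $X$. We write $\IND$ for the induction scheme for $\Sigma^+$.

\begin{theorem}\label{thm:pa}
Let $U$ be a recursively enumerable $\Sigma$-theory that extends $\PA$ and is true in $\mathbb N$. There is a $\Sigma^+$-sentence $\alpha$ such that:
\begin{enumerate}[a.]
\item $\PA+\alpha\vdash T(\gn A)\iff A$, for all arithmetical sentences $A$;
\item $U+\IND+\alpha$ does not define satisfaction;
\item $\alpha$ is true in an expansion of $\mathbb N$.
\end{enumerate}
\end{theorem}

\noindent
The sentence $\alpha$ will say that $T$ agrees with every guess about the iterated Turing jumps that survives long enough, where time is measured by $X$.
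The axioms of $\PA$ provide correct guesses, and these survive forever. The work is to find an $X$ that eliminates wrong guesses about sentences without
revealing much about formulas with parameters. Jumps of finite strings are a familiar device, see e.g.\ \cite{MM11}. So is the control of the jumps of a generic set
through the complexity of forcing, see e.g.\ \cite{CJS01}.

\subsection{The Sentence}
For a binary string $u$, let $u'$ be the string of the same length such that $u'(e)=1$ iff the $e$-th oracle machine, on input $0$ and with oracle $u$, halts within $|u|$ steps and
asks only about numbers below $|u|$. We write $\subseteq$ for `is an initial segment of'. A halting computation persists when the oracle string is extended. Hence:
\begin{equation}\label{eq:sandwich}
\text{if }u\subseteq t\subseteq w\text{ and }r\subseteq u'\text{ and }r\subseteq w'\text{, then }r\subseteq t'.
\end{equation}
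Let $H_0:=\emptyset$, and let $H_{i+1}$ be the set of machines that halt on input $0$ with oracle $H_i$. We identify sets with their characteristic sequences.
We also write $H_i$ for the natural arithmetical definition of $H_i$.

An \emph{$m$-guess} is a sequence of strings $d=(u_0,\dots,u_m)$, where $u_0$ consists of zeros and $u_{i+1}\subseteq u_i'$ for $i<m$.
We put $\hi(d):=|u_0|$ and $\lo(d):=|u_m|$. These are the largest and the smallest of the lengths. We compare $m$-guesses by $\subseteq$ componentwise.
The guess is \emph{correct} if $u_i\subseteq H_i$ for all $i\leq m$. For each $m$, $\PA$ proves that there are correct $m$-guesses with arbitrarily large $\lo$.
To see this, choose $u_m$ first and, going down, use collection to choose $u_i$ long enough for all the halting computations recorded in $u_{i+1}$.

For a finite set $p$, let $\iota(e,p)$ be the index of the machine that runs machine $e$ on the code of $p$.
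Fix a strictly increasing primitive recursive $G$ with $G(x)>x$ and $G(x)>\iota(e,p)$, for all $e\leq x$ and all subsets $p$ of $[0,x]$.
Given a set $Y$, a \emph{$Y$-chain} of \emph{order} $m$ and \emph{length} $\ell$ is a sequence $(d_0,x_0,\dots,d_\ell,x_\ell)$ such that:
\begin{itemize}
\item $d_j$ is an $m$-guess, $x_j\in Y$ and $\hi(d_j)\leq x_j$, for $j\leq\ell$;
\item $d_j\subseteq d_{j+1}$ and $G(x_j)\leq\lo(d_{j+1})$, for $j<\ell$.
\end{itemize}
The $x_j$ are strictly increasing.

We may assume that each arithmetical sentence $A$ is equivalent to a $\Sigma^0_m$-sentence for $m=\gn A$. By Post's theorem, formalized in $\PA$, we find, primitive recursively,
an index $a_m\geq m$ with $\PA\vdash A\iff\underline{a_m}\in H_m$. From now on, the order of a chain is always the code of a sentence.
A chain of order $m$ with $\lo(d_0)>a_m$ has a \emph{verdict}, namely the $a_m$-th bit of the last string of $d_0$.
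The chain is \emph{bad} if it has a verdict that differs from $H_m(a_m)$. No guess in a bad chain is correct.

Let $\alpha_e$ be the conjunction of the following two statements.
\begin{itemize}
\item $X$ is unbounded.
\item For each sentence code $m$ with $\forall k\leq m\,\neg\,\halt(\underline e,k)$, and each $X$-chain of order $m$ and length $3m+3$ that has a verdict, the verdict is $1$ iff $T(m)$.
\end{itemize}

\begin{lemma}\label{lem:tb}
If machine $e$ does not halt, then $\PA+\alpha_e\vdash T(\gn A)\iff A$, for all arithmetical sentences $A$.
\end{lemma}

\begin{proof}
Let $m:=\gn A$ and reason in $\PA+\alpha_e$. We have $\forall k\leq\underline m\,\neg\,\halt(\underline e,k)$. Start with a correct $m$-guess $d_0$ with $\lo(d_0)>a_m$.
Choose alternately an $x_j\geq\hi(d_j)$ in $X$ and a correct $d_{j+1}$ with $\lo(d_{j+1})\geq G(x_j)$. After a standard number of steps, we have
an $X$-chain of length $3m+3$. Its verdict is $1$ iff $A$.
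\end{proof}

\subsection{Conditions}
We now work in the standard model. Let $d=(u_0,\dots,u_m)$ be a guess and let $x\geq\hi(d)$. The \emph{credit} $\cred(d,x)$ is the largest $c\leq m$ such that
\[u_i\subseteq H_i\quad\text{and}\quad u_{i+1}\subseteq(H_i\res x)',\qquad\text{for all }i<c.\]
We write $x\ll_m y$ if $x<y$ and, for all $i<m$, the string $(H_i\res y)'$ agrees with $H_{i+1}$ below $x$. Given $x$ and $m$, this holds for all sufficiently large $y$.

\begin{lemma}\label{lem:credit}
\leavevmode
\begin{enumerate}[i.]
\item If $d\subseteq d^\ast$, $\hi(d)\leq x\leq y$ and $\hi(d^\ast)\leq y$, then $\cred(d^\ast,y)\leq\cred(d,x)$.
\item In a bad chain of order $m$ with $x_{j+1}\ll_m x_{j+2}$, we have $\cred(d_{j+2},x_{j+2})<\cred(d_j,x_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\cred(d^\ast,y)\leq\cred(d,y)$. For $i<\cred(d,y)$, we have $u_i\subseteq H_i\res x\subseteq H_i\res y$. Moreover, $u_{i+1}$ is an initial segment of both $u_i'$ and $(H_i\res y)'$.
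By \eqref{eq:sandwich}, $u_{i+1}\subseteq(H_i\res x)'$.

(ii) Write $d_j=(u_0,\dots,u_m)$ and $d_{j+1}=(w_0,\dots,w_m)$. Let $c:=\cred(d_{j+1},x_{j+2})$. By (i), it suffices to show that $c<\cred(d_j,x_j)$.
For $i<c$, we have $w_{i+1}\subseteq(H_i\res x_{j+2})'$ and $|w_{i+1}|\leq x_{j+1}$, so $w_{i+1}\subseteq H_{i+1}$. Thus $w_i\subseteq H_i$ for all $i\leq c$.
Since $d_{j+1}$ is not correct, $c<m$. For $i\leq c$, we now have $u_i\subseteq H_i\res x_j\subseteq w_i$. Also $u_{i+1}\subseteq u_i'$ and
$u_{i+1}\subseteq w_{i+1}\subseteq w_i'$. By \eqref{eq:sandwich}, $u_{i+1}\subseteq(H_i\res x_j)'$. So $\cred(d_j,x_j)\geq c+1$.
\end{proof}

\noindent
Fix a number $k$. \emph{Up to and including Lemma~\ref{lem:generic}, we consider only chains of order $m<k$.} Badness then depends on finitely many bits $H_m(a_m)$, so it is decidable.

The \emph{weight} of a chain $(d_0,x_0,\dots,d_\ell,x_\ell)$ is $\ell+3\,\cred(d_\ell,x_\ell)$. Its \emph{$n$-weight} is $\ell+3\min(\cred(d_\ell,x_\ell),n+1)$.
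Let $p$ be a non-empty finite set of numbers.
\begin{itemize}
\item $p$ is a \emph{condition} if every bad $p$-chain of order $m$ has weight $\leq3m+2$.
\item A condition $p$ is \emph{safe} if the bad $p$-chains of order $m$ that end in $\max p$ have weight $\leq3m+1$.
\item $p$ is an \emph{$n$-candidate} if every bad $p$-chain of order $m$ has $n$-weight $\leq3m+2$.
\end{itemize}
We write $q\succeq p$ if $q\cap[0,\max p]=p$.

A chain of length $\leq1$ has weight $\leq3m+1$, so singletons are safe conditions. Every condition is an $n$-candidate.
There are only finitely many $p$-chains, and their $n$-weights can be computed from $H_0,\dots,H_n$. So the set of $n$-candidates is recursive in $H_n$.

\begin{lemma}\label{lem:pad}
If $p$ is a condition, then $p\cup\{y\}$ is a safe condition for all sufficiently large $y$.
\end{lemma}

\begin{proof}
Take $y$ with $\max p\ll_k y$. The new bad chains are those that end in $y$. Consider one of length $\ell\geq2$. Its initial part of length $\ell-2$ is a bad $p$-chain.
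By Lemma~\ref{lem:credit}(ii), the weight of the whole chain is at most $(3m+2)+2-3$.
\end{proof}

\noindent
The next lemma is the heart of the construction. A candidate that is found by a machine with a small index is automatically a condition.
The reason is that any long guess made before the machine halts is wrong about that very machine.

\begin{lemma}\label{lem:search}
Let $Z$ be a collection of finite sets that is recursively enumerable in $H_n$. The following holds for all safe conditions $p$ with $\max p$ sufficiently large.
If $Z$ contains an $n$-candidate $q\succeq p$, then $Z$ contains a condition $q\succeq p$.
\end{lemma}

\begin{proof}
Let $e_0$ be a machine that, with oracle $H_n$ and input $p$, searches for an $n$-candidate $q\succeq p$ in $Z$. When it finds one, it asks the oracle about $\max q$ and halts.
Suppose $p$ is safe, $\max p\geq e_0$, and the search finds $q$. Put $h:=\iota(e_0,p)$. Then $h<G(\max p)$ and $h\in H_{n+1}$. On the other hand, for $x\leq\max q$,
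the string $(H_n\res x)'$ does not have a $1$ at place $h$.

We show that $q$ is a condition. Let $(d_0,x_0,\dots,d_\ell,x_\ell)$ be a bad $q$-chain of order $m$. The bound on its weight is clear if $\ell=0$.
It is also clear if $x_\ell\leq\max p$, since then we have a $p$-chain, and if $\cred(d_\ell,x_\ell)\leq n+1$, since then the weight is the $n$-weight.

So suppose $\ell\geq1$, $x_\ell>\max p$ and $\cred(d_\ell,x_\ell)\geq n+2$. Write $d_\ell=(u_0,\dots,u_m)$. The string $u_{n+1}$ is an initial segment of both $H_{n+1}$ and
$(H_n\res x_\ell)'$. Hence $|u_{n+1}|\leq h$, and
\[G(x_{\ell-1})\leq\lo(d_\ell)\leq h<G(\max p).\]
It follows that $x_{\ell-1}<\max p$. So $(d_0,x_0,\dots,d_{\ell-1},\max p)$ is a bad $p$-chain. Since $p$ is safe, its weight is at most $3m+1$.
By Lemma~\ref{lem:credit}(i), $\cred(d_\ell,x_\ell)\leq\cred(d_{\ell-1},\max p)$. So the original chain has weight at most $3m+2$.
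\end{proof}

\subsection{Forcing}
We interpret $T$ as the finite set $T_k$ of the codes $m<k$ of true sentences. The \emph{rank} of a formula is its maximal number of nested negations.
We use arithmetical forcing in the style of Feferman \cite{Fef65}, for $\Sigma^+$-sentences with numbers as parameters. Let $p$ be a condition.
\begin{itemize}
\item $p\Vdash X(a)$ iff $a\in p$. Any other atomic sentence is forced iff it is true.
\item $p\Vdash\phi\wedge\psi$ iff $p\Vdash\phi$ and $p\Vdash\psi$.
\item $p\Vdash\exists x\,\phi(x)$ iff $p\Vdash\phi(a)$ for some $a$.
\item $p\Vdash\neg\,\phi$ iff there is no condition $q\succeq p$ with $q\Vdash\phi$.
\end{itemize}
Every condition starts a sequence of conditions $p_0\preceq p_1\preceq\cdots$ in which each sentence or its negation is forced at some stage. By Lemma~\ref{lem:pad}, we can make the union
$X$ infinite. We call such an $X$ \emph{generic}. The usual induction on $\phi$ shows that $(\mathbb N,T_k,X)\models\phi$ iff some $p_i$ forces $\phi$.

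We define a second relation $p\Vdash^\ast\phi$, for all non-empty finite sets $p$. It has the same clauses, except for negation:
\begin{itemize}
\item $p\Vdash^\ast\neg\,\phi$ iff there is no $n$-candidate $q\succeq p$ with $q\Vdash^\ast\phi$, where $n$ is the rank of $\phi$.
\end{itemize}
By induction on $n$, the restriction of $\Vdash^\ast$ to sentences of rank $\leq n$ is recursively enumerable in $H_n$.

\begin{lemma}\label{lem:force}
Let $p$ be a condition.
\begin{enumerate}[i.]
\item If $p\Vdash^\ast\phi$, then $p\Vdash\phi$.
\item If $p\Vdash\phi$, then $p\cup\{y\}\Vdash^\ast\phi$ for all sufficiently large $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims, for all $p$, by induction on the sentence. Only negation needs an argument. Let $\phi$ have rank $n$.

Suppose $p\nVdash\neg\,\phi$, so that some condition $q\succeq p$ forces $\phi$. By Lemma~\ref{lem:pad} and (ii) for $\phi$, for large $y$, the set $q\cup\{y\}$ is an $n$-candidate
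with $q\cup\{y\}\Vdash^\ast\phi$. So $p\nVdash^\ast\neg\,\phi$.

Suppose $p\Vdash\neg\,\phi$. Let $Z:=\{q\mid q\Vdash^\ast\phi\}$. By (i) for $\phi$, $Z$ contains no condition $q\succeq p$. For all large $y$, the condition $p\cup\{y\}$ is safe and
Lemma~\ref{lem:search} applies to it. So $Z$ contains no $n$-candidate $q\succeq p\cup\{y\}$. This means that $p\cup\{y\}\Vdash^\ast\neg\,\phi$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\chi(x)$ have rank $n$. There is an infinite $X$ such that no bad $X$-chain of order $m<k$ has length $3m+3$, and $\chi$ does not define the complement of
$H_{n+1}$ in $(\mathbb N,T_k,X)$.
\end{lemma}

\begin{proof}
Every generic $X$ has the first property, since the length of a chain is at most its weight. The collection
\[Z:=\{q\mid q\Vdash^\ast\chi(a)\text{ for some }a\in H_{n+1}\}\]
is recursively enumerable in $H_n$. Let $p$ be a singleton whose element is large enough for Lemma~\ref{lem:search}.

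Suppose $Z$ contains an $n$-candidate $q\succeq p$. Then it contains a condition. By Lemma~\ref{lem:force}(i), that condition forces $\chi(a)$ for some $a\in H_{n+1}$.
A generic set starting from it is as desired.

Suppose $Z$ contains no such candidate. Then the set
\[E:=\{a\mid q\Vdash^\ast\chi(a)\text{ for some $n$-candidate }q\succeq p\}\]
is disjoint from $H_{n+1}$. It is recursively enumerable in $H_n$, and the complement of $H_{n+1}$ is not. So there is an $a$ outside $E\cup H_{n+1}$.
By Lemmas~\ref{lem:pad} and~\ref{lem:force}(ii), no condition $q\succeq p$ forces $\chi(a)$. So $\chi(a)$ fails for any generic set starting from $p$.
\end{proof}

\noindent
The construction handles only finitely many sentences at a time. However, the level $n+1$ in Lemma~\ref{lem:generic} does not depend on $k$.
This is all that the Pakhomov--Visser fixed point requires.

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
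By the Recursion Theorem, there is an $e$ such that machine $e$ halts iff, for some $n$ and some formula $\chi(x)$ of rank $n$,
\begin{equation}\label{eq:fix}
U+\IND+\alpha_e\vdash\forall x\,(\chi(x)\iff x\notin H_{n+1}).
\end{equation}
We take $\alpha:=\alpha_e$.

Suppose $e$ halts. Let $k$ be least with $\halt(e,k)$, and let $\chi$ be as in \eqref{eq:fix}. Take $X$ from Lemma~\ref{lem:generic}, for this $k$ and $\chi$.
In $\mathbb N$, the second clause of $\alpha$ concerns only the codes $m<k$. So $(\mathbb N,T_k,X)$ is a model of $U+\IND+\alpha$, and it refutes \eqref{eq:fix}.
We conclude that $e$ does not halt. Lemma~\ref{lem:tb} now gives (a).

For (b), suppose $U+\IND+\alpha$ defines satisfaction, and let $\sigma^\circ$ be as in \eqref{eq:usb}. The formulas $\num_j$ of arithmetic contain no negations.
So the formulas $\sigma^\circ(\underline j,x)$ all have the same rank, say $n$. Taking for $j$ the code of $v_0\notin H_{n+1}$, we obtain \eqref{eq:fix}. So $e$ halts, a contradiction.

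For (c), let $T$ be the set of codes of true sentences, and let $X$ be an infinite set such that $x\ll_x y$ whenever $x<y$ are in $X$.
In a bad $X$-chain of any order $m$, we have $x_0>a_m\geq m$. By Lemma~\ref{lem:credit}(ii), the credit drops at every second step, so the length is at most $2m+1$.
Hence $(\mathbb N,T,X)\models\alpha$.
\end{proof}

\begin{question}\label{q:zf}
Is there a sentence $\alpha$ such that $\ZF+\alpha$ defines truth but not satisfaction for the language of set theory?
\end{question}

\begin{thebibliography}{TMR53}

\bibitem[Bus95]{Bus95}
S.R. Buss.
\newblock Relating the bounded arithmetic and polynomial time hierarchies.
\newblock {\em Annals of Pure and Applied Logic}, 75:67--77, 1995.

\bibitem[CJS01]{CJS01}
P.A. Cholak, C.G. Jockusch, and T.A. Slaman.
\newblock On the strength of Ramsey's theorem for pairs.
\newblock {\em The Journal of Symbolic Logic}, 66(1):1--55, 2001.

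\bibitem[CV58]{CV58}
W.~Craig and R.L. Vaught.
\newblock Finite axiomatizability using additional predicates.
\newblock {\em The Journal of Symbolic Logic}, 23(3):289--308, 1958.

\bibitem[Fef65]{Fef65}
S.~Feferman.
\newblock Some applications of the notions of forcing and generic sets.
\newblock {\em Fundamenta Mathematicae}, 56:325--345, 1965.

\bibitem[G{\L}23]{GL23}
P.~Gruza and M.~{\L}e{\l}yk.
\newblock Varieties of truth definitions.
\newblock arXiv:2311.13519, 2023.

\bibitem[Hod93]{Hod93}
W.~Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[Kle52]{Kle52}
S.C. Kleene.
\newblock Finite axiomatizability of theories in the predicate calculus using additional predicate symbols.
\newblock {\em Memoirs of the American Mathematical Society}, 10:27--68, 1952.

\bibitem[KPT91]{KPT91}
J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak, and G.~Takeuti.
\newblock Bounded arithmetic and the polynomial hierarchy.
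\newblock {\em Annals of Pure and Applied Logic}, 52:143--153, 1991.

\bibitem[{\L}W23]{LW23}
M.~{\L}e{\l}yk and B.~Wcis{\l}o.
\newblock Universal properties of truth.
\newblock arXiv:2304.00370, 2023.

\bibitem[MM11]{MM11}
A.~Marcone and A.~Montalb\'an.
\newblock The Veblen functions for computability theorists.
\newblock {\em The Journal of Symbolic Logic}, 76(2):575--602, 2011.

\bibitem[PV17]{PV17}
F.~Pakhomov and A.~Visser.
\newblock On a question of Krajewski's.
\newblock arXiv:1712.01713, 2017.

\bibitem[Rab61]{Rab61}
M.O. Rabin.
\newblock Non-standard models and independence of the induction axiom.
\newblock In {\em Essays on the Foundations of Mathematics}, pages 287--299. Magnes Press, Jerusalem, 1961.

\bibitem[TMR53]{TMR53}
A.~Tarski, A.~Mostowski, and R.M. Robinson.
\newblock {\em Undecidable Theories}.
\newblock North-Holland, Amsterdam, 1953.

\bibitem[Vis19]{Vis19}
A.~Visser.
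\newblock Enayat theories.
\newblock arXiv:1909.08877, 2019.

\bibitem[Zam96]{Zam96}
D.~Zambella.
\newblock Notes on polynomially bounded arithmetic.
\newblock {\em The Journal of Symbolic Logic}, 61(3):942--966, 1996.

\end{thebibliography}

\appendix

\section{Local Reflection}\label{sec:rfn}
For recursively enumerable theories, we can replace $\PA$ in Corollary~\ref{cor:kcv} by a much weaker scheme.
Let $\prov$ be the usual provability predicate of $\EA$. \emph{Local reflection} consists of the sentences $\prov(\gn A)\to A$, for arithmetical sentences $A$.

\begin{theorem}\label{thm:rfn}
Every recursively enumerable, restricted theory that proves $\EA$ and local reflection defines satisfaction for the language of arithmetic.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:fix} with $\Gamma_e:=\{\exists k\,\halt(\underline e,k)\}$. Condition (ii) holds by $\Sigma^0_1$-completeness.

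For condition (i), let $C$ be the instance of $\Sep(D_e)$ for $A(x)$. Let $B(k)$ say that separation for $A$ holds on every set with at most $k$ members.
Then $\EA$ proves $B(0)$ and $\forall k\,(B(k)\to B(k+1))$. The resulting proof of $B(\underline k)$ is elementary in $k$, so $\EA\vdash\forall k\,\prov(\gn{B(\dot k)})$.
Moreover, $\EA\vdash\forall k\,((\halt(\underline e,k)\wedge B(k))\to C)$. By provable $\Sigma^0_1$-completeness, $\EA+\Gamma_e\vdash\prov(\gn C)$.
Local reflection yields $C$.
\end{proof}

\noindent
Here recursive enumerability is necessary. The theory $\EA$ plus all true $\Pi^0_1$-sentences is restricted and proves local reflection.
By Tarski's theorem, it does not define truth.

\section{List of Questions}
\begin{enumerate}[Q1.]
\item Does every restricted theory that is Vaught over $\Sigma$ and defines truth also define satisfaction? (Question~\ref{q:re}.)
\item Is there a sentence that, over $\ZF$, defines truth but not satisfaction? (Question~\ref{q:zf}.)
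\end{enumerate}

\end{document}
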